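# A short proof of the Karp–Williams theorem on the m = 1 amplituhedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karp and Williams described the $m=1$ amplituhedron by sign variation. They identified it with a subcomplex of the totally nonnegative Grassmannian and with the bounded complex of a cyclic hyperplane arrangement, and deduced that it is a ball. We prove all of these statements from elementary determinant identities and compactness. The proof gives an explicit homeomorphism from the amplituhedron to a simplex.

## 1. The theorem

Fix $1\le k<n$ and put $d=n-k$. (For $k=0$ all the spaces in the theorem are points.)

For an $r\times n$ matrix $C$, write $\langle C\rangle$ for its row span and $\Delta_I(C)$ for its maximal minors. Call $C$ *positive* if all these minors are positive, and *weakly positive* if they are nonnegative and not all zero. The empty determinant is $1$. The row spans of such matrices form $\mathrm{Gr}^{>0}_{r,n}$ and $\mathrm{Gr}^{\ge0}_{r,n}$, respectively. The *bases* of $\langle C\rangle$ are the sets $I$ with $\Delta_I(C)\ne0$. A *positroid cell* consists of all elements of $\mathrm{Gr}^{\ge0}_{r,n}$ with a given set of bases.

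**The amplituhedron.** Let $Z$ be a positive $(k+1)\times n$ matrix and let $W=\langle Z\rangle$. The amplituhedron [AT] is
$$\mathcal A_{n,k,1}(Z)=\{ZV: V\in \mathrm{Gr}^{\ge0}_{k,n}\}\subseteq \mathrm{Gr}_{k,k+1}.$$
Identify $\mathrm{Gr}_{k,k+1}$ with $\mathbb P(W)$ by $y^\perp\mapsto[Z^{\mathsf T}y]$. Since $y\perp ZV$ if and only if $Z^{\mathsf T}y\perp V$, the map $V\mapsto ZV$ becomes
$$\varphi(V)=V^\perp\cap W .$$
We write $\mathcal B=\varphi(\mathrm{Gr}^{\ge0}_{k,n})$ for the amplituhedron in these coordinates.

**Signs.** Let $\operatorname{var}(w)$ be the number of sign changes of $w$, ignoring zeros. Let $\overline{\operatorname{var}}(w)$ be the largest number of sign changes obtainable by giving signs to the zeros.

Let $\Sigma$ be the set of nonzero $\sigma\in\{0,+,-\}^n$ with $\overline{\operatorname{var}}(\sigma)=k$ whose first nonzero entry $\sigma_i$ equals $(-1)^{i-1}$. Write $\sigma\le\tau$ if $\sigma$ arises from $\tau$ by setting entries to zero. For $\sigma\in\Sigma$ put
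$$\mathcal B_\sigma=\{[w]: w\in W,\ \operatorname{sign}w=\sigma\}.$$

**BCFW cells.** Partition $[n]$ into $d$ nonempty intervals. The corresponding *BCFW cell* is the positroid cell of $\mathrm{Gr}^{\ge0}_{k,n}$ whose bases are the sets omitting exactly one element of each interval. Let $\mathcal S$ be the closure of the union of the BCFW cells.

**Cyclic arrangements.** Let $T\subset W$ lie in $\mathrm{Gr}^{>0}_{k,n}$. A vector $w^0\in W\setminus T$ is *positively oriented* if its orthogonal projection to $T^\perp$ has positive first coordinate. For such a pair $(T,w^0)$, the $n$ coordinate hyperplanes cut out a *cyclic arrangement* in $w^0+T\cong\mathbb R^k$. Its *faces* are the nonempty sets of points with a given sign vector, called the *label* of the face. The union of the bounded faces is the *bounded complex*.

**Theorem** (Karp–Williams [KW]).

**(a)** *Each $\varphi(V)$ is a line, and $\mathcal B=\{[w]\in\mathbb P(W):\overline{\operatorname{var}}(w)=k\}$.*

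**(b)** *The set $\mathcal S$ is a union of positroid cells, and $\varphi:\mathcal S\to\mathcal B$ is a homeomorphism carrying these cells onto the sets $\mathcal B_\sigma$, $\sigma\in\Sigma$. These sets form a regular cell decomposition with face poset $(\Sigma,\le)$. The BCFW cells correspond to the $\sigma$ without zeros.*

**(c)** *Pairs $(T,w^0)$ as above exist. For each pair, the labels of the bounded faces are exactly the elements of $\Sigma$, and the labels of the unbounded faces are exactly the sign vectors with $\overline{\operatorname{var}}<k$. The map $w\mapsto[w]$ is a homeomorphism from the bounded complex onto $\mathcal B$, taking the face labelled $\sigma$ onto $\mathcal B_\sigma$.*

**(d)** *$\mathcal B$ is homeomorphic to a closed $k$-dimensional ball.*

### Previous proofs

Part (a) is proved in [KW, §3]. Parts (b), (c) and (d) are Theorem 5.17, Theorem 6.16 and Corollary 6.18 there, together with the accompanying description of the face labels.

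That proof uses the Gantmacher–Krein theorems [GK], an extension lemma of Karp [Ka, Lemma 4.1], the covectors of the alternating oriented matroid, and a theorem of Rietsch on positive flags. It compares three posets, of Le-diagrams, matroids and sign vectors. It finds the bounded faces using purity of the bounded complex and a connectivity argument. For (d) it invokes Dong's theorem that the bounded complex of a uniform affine oriented matroid is a ball [Do].

Two parts have since been reproved. Karp and Machacek [KM] replace Dong's theorem by an EL-labelling and a theorem of Björner [Bj], taking the regular cell decomposition from [KW]. Mandelshtam, Pavlov and Pratt [MPP] give a short derivation of a generalization of (a) from Karp's lemma. For ball theorems with other values of $m$, see [GKL] and Lam's recent result for $m=4$ [La].

### What is new

We prove all four parts together and assume none of the results above. There are three steps.

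1. After duality, $\mathcal S$ is parametrized by a space $K$ of stochastic matrices, and a linear map identifies $K$ with a simplex. This replaces the poset comparisons and the use of Dong's theorem or shellability.
2. Cramer's rule shows that the amplituhedron map sends a matrix in $K$ to an alternating combination of its rows. This gives injectivity and the signs at once.
3. A single kernel vector shows that every sign pattern with too many sign changes in the dual coordinates labels an unbounded face and misses the amplituhedron.

The outcome is the explicit homeomorphism (7), which to my knowledge is new.

Several ingredients are known, and we include their proofs. The space $K$ is a *complex of boxes* of Nagel and Reiner [NR]. That it subdivides a simplex is known from the study of monomial resolutions; see [NR], [DJS, §5] and [DE, §5]. Our proof of that fact is the north-west corner rule of transportation theory. The tuples indexing its cells appear in [KM]. Cutting a vector into blocks to invert $\varphi$ is an idea from [KW]. Lemmas 3(ii) and 4 contain the parts of [Ka] and [GK] that we need.

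## 2. Three elementary facts

**Positivity.** If $M$ is positive and $C$ is weakly positive, both of size $r\times n$, the Cauchy–Binet formula gives
$$\det(MC^{\mathsf T})=\sum_I\Delta_I(M)\Delta_I(C)>0. \tag{1}$$
In particular, $M$ maps every element of $\mathrm{Gr}^{\ge0}_{r,n}$ isomorphically onto $\mathbb R^r$.

**Duality.** Let $D=\operatorname{diag}(1,-1,1,\dots)$ and $V^*=D(V^\perp)$. This is a continuous, inclusion-reversing involution on subspaces of $\mathbb R^n$. Up to a common nonzero factor, $\Delta_{[n]\setminus I}(V^*)=\Delta_I(V)$. Hence duality preserves total positivity and total nonnegativity, and it complements bases.

To check this classical identity, take an invertible matrix $G$ whose first $r$ rows span $V$. The last $n-r$ rows of $(G^{-1})^{\mathsf T}$ span $V^\perp$. By Jacobi's complementary minor formula, their minor in columns $[n]\setminus I$ is a constant times $(-1)^{\sum_{i\in I}i}\Delta_I(V)$. Multiplication by $D$ removes the dependence of the sign on $I$.

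**Runs.** For sets of integers, $A<A'$ means $\max A<\min A'$. The support of a nonzero $u\in\mathbb R^n$ splits uniquely into nonempty sets $A_1<\dots<A_r$ such that $u$ has constant sign on each set and these signs alternate. Call these sets the *runs* of $u$, and put $\rho(u)=r$. Then
$$\overline{\operatorname{var}}(Du)=n-\rho(u). \tag{2}$$
Indeed, once the zeros are given signs, each of the $n-1$ adjacent pairs is a sign change in exactly one of $u$ and $Du$. The least possible number of sign changes in $u$ is $\rho(u)-1$, attained by repeatedly copying the sign of a neighbour.

## 3. The complex K

Let $A=(A_1<\dots<A_d)$ be a tuple of nonempty subsets of $[n]$. Let $K_A$ be the set of $d\times n$ matrices $P=(p_{ji})$ whose $j$th row is a probability vector with support $A_j$. Put $K=\bigcup_AK_A$.

Each $K_A$ is a product of open simplices. Its closure is the union of the $K_{A'}$ with $A'_j\subseteq A_j$ for all $j$. So $K$ is a compact polytopal complex. Its maximal cells are those for which $A$ is a partition of $[n]$ into intervals.

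Let $\alpha(A)$ be the sign vector equal to $(-1)^{j-1}$ on $A_j$ and zero elsewhere. By (2), the map $A\mapsto D\alpha(A)$ is a bijection onto $\Sigma$.

This bijection identifies the face poset of $K$ with $(\Sigma,\le)$. Clearly $A'_j\subseteq A_j$ for all $j$ implies $\alpha(A')\le\alpha(A)$. Conversely, suppose $\alpha(A')\le\pm\alpha(A)$. Take any *transversal* of $A'$, meaning one element from each $A'_j$. The vector $\alpha(A)$ alternates on these $d$ elements and has only $d$ runs, so the $j$th element lies in $A_j$. Thus $A'_j\subseteq A_j$.

**Lemma 1** ($K$ is a simplex). *The linear functions*
$$s_t(P)=\sum_{j=1}^d\ \sum_{i<j+t}p_{ji}\qquad(1\le t\le k)$$
*define a homeomorphism from $K$ onto the simplex $\Omega=\{0\le s_1\le\dots\le s_k\le d\}$.*

*Proof.* We always have $A_j\subseteq\{j,\dots,j+k\}$. Shift the rows of $P$ to form a matrix $Q$ with entries $q_{jt}=p_{j,j+t}$, for $0\le t\le k$. The condition $A_j<A_{j+1}$ becomes
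$$q_{jt}>0\ \text{ and }\ q_{j+1,t'}>0\quad\Longrightarrow\quad t\le t'.$$
So the nonzero entries of $Q$ occur in the same order whether we read by rows or by columns.

Lay segments of these lengths end to end along $[0,d]$, in that order. Row $j$ fills $[j-1,j]$. Column $t$ fills $[s_t,s_{t+1}]$, where $s_0=0$ and $s_{k+1}=d$. Therefore
$$q_{jt}=\operatorname{length}\big([j-1,j]\cap[s_t,s_{t+1}]\big). \tag{3}$$

Conversely, for any $s\in\Omega$, formula (3) defines a matrix with nonnegative entries, row sums $1$ and column sums $s_{t+1}-s_t$. If $q_{jt}$ and $q_{j+1,t'}$ are positive, then $s_t<j<s_{t'+1}$, so $t\le t'$. Hence (3) defines a continuous inverse $\Omega\to K$. ∎

**Lemma 2** ($K$ parametrizes $\mathcal S$). *The map $P\mapsto\langle P\rangle^*$ sends $K$ continuously onto $\mathcal S$. It sends each $K_A$ onto a positroid cell, and the maximal cells onto the BCFW cells.*

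*Proof.* Because the row supports of $P\in K_A$ are ordered,
$$\Delta_{\{i_1<\dots<i_d\}}(P)=p_{1i_1}\cdots p_{di_d}. \tag{4}$$
So $P$ is weakly positive, and the bases of $\langle P\rangle$ are the transversals of $A$.

Conversely, let $U\in\mathrm{Gr}^{\ge0}_{d,n}$ have these bases. Choose a transversal $a_1<\dots<a_d$ and represent $U$ by the matrix with the identity in these columns. This matrix is weakly positive. For any other column $i$, its $(j,i)$ entry is, up to sign, the minor obtained by replacing $a_j$ with $i$. That minor is nonzero exactly when $i\in A_j$. In this case $i$ takes the place of $a_j$ in the increasing order, so the sign is $+$. Normalizing the rows gives $P\in K_A$ with $\langle P\rangle=U$.

By duality, $K_A$ maps onto the positroid cell whose bases are the complements of the transversals of $A$. The maximal cells therefore give the BCFW cells. They are dense in the compact space $K$, so the image of $K$ is $\mathcal S$. ∎

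## 4. An affine slice

In this section $M$ is a positive $d\times n$ matrix whose last $d-1$ rows form a positive matrix $N$. Put
$$X=\{u\in\mathbb R^n: Mu=e_1\},\qquad e_1=(1,0,\dots,0)^{\mathsf T}\in\mathbb R^d.$$
As before, the *faces* of $X$ are its nonempty subsets with a given sign vector.

By (1), every $U\in\mathrm{Gr}^{\ge0}_{d,n}$ meets $X$ in exactly one point $\pi(U)$, and this point spans $U\cap\ker N$. Write $U=\langle C\rangle$ with $C$ weakly positive. Let $c_j$ be the $j$th row of $C$, and let $C_{\hat\jmath}$ be $C$ with that row deleted. Cramer's rule gives
$$\pi(U)=C^{\mathsf T}(MC^{\mathsf T})^{-1}e_1=\sum_{j=1}^d(-1)^{j-1}\,\frac{\det(NC_{\hat\jmath}^{\mathsf T})}{\det(MC^{\mathsf T})}\;c_j. \tag{5}$$
In particular, $\pi$ is continuous.

**Lemma 3** (few runs).

(i) *If $P\in K_A$, then $\pi(\langle P\rangle)$ has sign vector $\alpha(A)$ and determines $P$.*

(ii) *Every nonzero $u\in\mathbb R^n$ with $\rho(u)\le d$ lies in $\langle P\rangle$ for some $P\in K$.*

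*Proof.* (i) Each $P_{\hat\jmath}$ also has ordered row supports, so it is weakly positive as in (4). By (1), all the determinants in (5) are positive when $C=P$. This gives the sign vector. We recover the $j$th row of $P$ by restricting $\pi(\langle P\rangle)$ to its $j$th run and dividing by the sum of the entries there.

(ii) Cut $[n]$ into $\rho(u)$ intervals on each of which $u$ does not change sign. Cut further until there are exactly $d$ nonempty intervals. The restriction of $u$ to each interval is a multiple, possibly zero, of a probability vector supported in that interval. Take these probability vectors as the rows of $P$. ∎

**Lemma 4** (many runs). *Let $u\in\mathbb R^n$ have $\rho(u)>d$. Then $\operatorname{sign}u$ labels an unbounded face of $X$, and $u$ lies in no element of $\mathrm{Gr}^{\ge0}_{d,n}$.*

*Proof.* Choose $J=\{i_0<\dots<i_d\}$ on which $u$ strictly alternates. Define a vector $z$ supported on $J$ by
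$$z_{i_j}=\pm(-1)^j\Delta_{J\setminus\{i_j\}}(M),$$
choosing the overall sign so that $z$ has the signs of $u$ on $J$. By Cramer's rule, $Mz=0$.

Let $b\in\mathbb R^d$. The columns of $M$ indexed by $J$ span $\mathbb R^d$, so we can change $u$ in the positions $J$ to obtain $u'$ with $Mu'=b$. For all large $t$,
$$M(u'+tz)=b\qquad\text{and}\qquad\operatorname{sign}(u'+tz)=\operatorname{sign}u .$$

Taking $b=e_1$ proves the first claim. Taking $b=0$ gives a vector of $\ker M$ with the signs of $u$. This vector equals $\Lambda u$ for some diagonal matrix $\Lambda$ with positive diagonal entries. The positive matrix $M\Lambda$ then annihilates $u$, and (1) gives the second claim. ∎

**Proposition 5.** *The following four subsets of $X$ are equal:*
$$\{\pi(\langle P\rangle):P\in K\},\qquad \pi(\mathrm{Gr}^{\ge0}_{d,n}),\qquad\{u\in X:\rho(u)\le d\},\qquad\text{the union of the bounded faces}.$$
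*Call this set $Y$. The map $P\mapsto\pi(\langle P\rangle)$ is a homeomorphism $K\to Y$ taking $K_A$ onto the face labelled $\alpha(A)$.*

*Proof.* The first set lies in the second by (4). The second lies in the third by Lemma 4, and the third lies in the first by Lemma 3(ii).

This common set is compact by its first description and a union of faces by its third. So its faces are bounded. All other faces are unbounded by Lemma 4.

By Lemma 3(i), the map $K\to Y$ is a continuous bijection with the stated effect on cells. It is a homeomorphism because $K$ is compact. ∎

## 5. Proof of the theorem

It remains to translate Proposition 5 by duality.

**Choosing $N$ and $M$.** Choose a positive $(d-1)\times n$ matrix $N$ with $\langle N\rangle=W^*$. Then $\ker N=DW$.

Add the row $(\varepsilon,\varepsilon^2,\dots,\varepsilon^n)$ on top of $N$. In the minor with columns $I$, the lowest power of $\varepsilon$ has coefficient $\Delta_{I\setminus\{\min I\}}(N)>0$. So for small $\varepsilon>0$ the enlarged matrix is positive. The dual of its row span is a totally positive $k$-plane in $W$. Thus a plane $T$ exists.

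Now let $T$ be any such plane. Since $T^*\supset W^*$ is totally positive, we can write $T^*=\langle M\rangle$, where $M$ is obtained by adding a top row to $N$. Choose the sign of this row so that $M$ is positive. Then $\ker M=DT$, and Section 4 applies.

**Orientation.** Let $M'$ be $M$ with its top row replaced by $(1,0,\dots,0)$. Its minor in columns $I$ is $\Delta_{I\setminus\{1\}}(N)$ if $1\in I$, and zero otherwise. So $M'$ is weakly positive. By (5) and expansion along the top row, the first coordinate of $\pi(T^*)$ is
$$\det(M'M^{\mathsf T})/\det(MM^{\mathsf T}),$$
which is positive by (1).

Let $w^0\in W\setminus T$, and let $w'\in w^0+T$ be its orthogonal projection to $T^\perp$. Then $Dw'$ is a nonzero vector of $T^*\cap\ker N$, so $Dw'=\lambda\pi(T^*)$ with $\lambda\neq0$. Thus $w^0$ is positively oriented exactly when $\lambda>0$. In particular, one of $\pm w^0$ is positively oriented.

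If $w^0$ is positively oriented, then $MDw^0=MDw'=\lambda e_1$ with $\lambda>0$. After dividing the top row of $M$ by $\lambda$, we have
$$D(w^0+T)=X.$$

**The amplituhedron map.** For $V\in\mathrm{Gr}^{\ge0}_{k,n}$ we have $D(V^\perp\cap W)=V^*\cap\ker N$. Hence $\varphi(V)$ is a line, namely
$$\varphi(V)=[D\pi(V^*)]. \tag{6}$$
A line through the origin meets $X$ at most once. So $u\mapsto[Du]$ is a continuous bijection from the compact set $Y$ onto $\mathcal B$, and hence a homeomorphism.

**Part (a).** Every point of $Y$ has exactly $d$ runs. By (2), $\overline{\operatorname{var}}=k$ on $\mathcal B$.

Conversely, let $0\ne w\in W$ have $\overline{\operatorname{var}}(w)=k$. Then $Dw$ has $d$ runs, so it lies in some $\langle P\rangle$ by Lemma 3(ii). It also lies in $\ker N$. Hence $[w]=\varphi(\langle P\rangle^*)$.

**Part (b).** By (6) and Proposition 5, the composite
$$K\longrightarrow\mathcal S\xrightarrow{\ \varphi\ }\mathcal B$$
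is a homeomorphism. The first map is surjective by Lemma 2. So both maps are continuous bijections of compact Hausdorff spaces, and both are homeomorphisms.

The composite takes $K_A$ into $\mathcal B_{D\alpha(A)}$. The sets $\mathcal B_\sigma$ partition $\mathcal B$ by (a), so it takes $K_A$ onto $\mathcal B_{D\alpha(A)}$. The remaining assertions follow from Lemma 2 and the fact that $K$ is a polytopal complex with face poset $\Sigma$.

**Part (c).** The map $D$ identifies $w^0+T$ with $X$, and faces with faces. By Proposition 5, the bounded complex is $DY$, and its labels are exactly the vectors $D\alpha(A)$, which form $\Sigma$. By Lemma 4 and (2), the labels of the unbounded faces are exactly the sign vectors with $\overline{\operatorname{var}}<k$. We have already seen that $w\mapsto[w]$ maps $DY$ homeomorphically onto $\mathcal B$, respecting labels.

**Part (d).** By (b) and Lemma 1, $\mathcal B\cong K\cong\Omega$, which is a $k$-simplex. Explicitly, let $[w]\in\mathcal B$, and let $A_1<\dots<A_{n-k}$ be the runs of $(w_1,-w_2,w_3,\dots)$. The homeomorphism onto $\{0\le s_1\le\dots\le s_k\le n-k\}$ is
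$$s_t([w])=\sum_{j=1}^{n-k}\frac{\sum_{i\in A_j,\ i<j+t}|w_i|}{\sum_{i\in A_j}|w_i|}\qquad(1\le t\le k). \tag{7}$$
This completes the proof. ∎

## 6. How the cells fit together

The face numbers, adjacencies and boundary found in [KW, §§6–7] can now be read off.

**Face numbers.** The cell $K_A$ has dimension $\sum_j|A_j|-d$. To specify a cell of dimension $e$, choose a support of size $d+e$ and cut it into $d$ runs. So the number of such cells is
$$\binom n{d+e}\binom{d+e-1}{e}.$$

**Adjacency.** The codimension of $\mathcal B_\sigma$ is the number of zeros of $\sigma$. By (b), two maximal cells share a facet exactly when their labels differ in one position.

**Boundary.** The cell $\mathcal B_\sigma$ lies in the interior of $\mathcal B$ if $\operatorname{var}(\sigma)=k$, and in the boundary otherwise. To see this, let $w\in w^0+T$ have sign vector $\sigma$.

If $\operatorname{var}(\sigma)=k$, all nearby points have at least $k$ sign changes, so they lie in bounded faces by (c). If $\operatorname{var}(\sigma)<k$, fill in the zeros of $\sigma$ without creating sign changes. By (c), the result labels an unbounded face. The open segment from $w$ to any point of that face lies in that face, so $w$ is a boundary point.

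**The picture in the simplex.** The matrix (3) has $n$ nonzero entries exactly when $s_1,\dots,s_k,0,1,\dots,d$ are distinct. Its support then records how these numbers interleave. So under (7), the images of the BCFW cells are the pieces into which the hyperplanes $s_t\in\mathbb Z$ cut the interior of $\Omega$.

For example, let $n=4$ and $k=2$. The lines $s_1=1$ and $s_2=1$ cut the triangle $0\le s_1\le s_2\le2$ into two triangles and a square. The triangles correspond to the partitions $1|234$ and $123|4$, and the square to $12|34$.

We do not treat the supplementary results of [KW, §§8–9] on other positroid cells and on non-positive $Z$.
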